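\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{mathptmx}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{conj}[thm]{\bf Conjecture}
\newtheorem{quest}[thm]{\bf Question}

\theoremstyle{definition}
\newtheorem{defi}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{exa}[thm]{\bf Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\n}{\mathfrak{n}}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ev}{ev}

\title[Cartan homology and generic forms of odd degree]
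{Cartan homology and generic forms of odd degree in the exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a generic form of odd degree $d\geq 3$ in the exterior algebra on $n$
variables over a field of characteristic $0$. It is conjectured that the
annihilator of $f$ agrees with the ideal $(f)$ in all degrees $i$ with
$|n-2i|>d$. We prove the asymptotic form of this conjecture: the two ideals agree
whenever $|n-2i|\geq\sqrt{d(d-1)n}$. In particular, the first non-trivial
annihilator of $f$ has degree $n/2-O(\sqrt n)$. The proof combines a vanishing
theorem for the Cartan homology of the sequence of all forms of degree $d$ with a
deformation argument. As applications we compute the Hilbert function of
$E/(f)$ outside an interval of length $O(\sqrt n)$, estimate the degrees of the
generators of the generic initial ideal of $(f)$, and extend the result to
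generic sequences of forms. The conjecture with the exact bound $d$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $E=K\langle e_1,\dots,e_n\rangle$ be the exterior algebra over a field $K$ of
characteristic $0$ and let $f\in E_d$ be a generic form of degree $d$. The problem
of finding the Hilbert function of $E/(f)$ is the first case of the exterior
counterpart of Fr\"oberg's problem \cite{FR} on generic forms in a polynomial
ring. Moreno-Soc\'{\i}as and Snellman \cite{MS} solved it for even $d$, where
multiplication by $f$ has maximal rank in every degree. For odd $d$ this is no
longer true because $f^2=0$. The Hilbert function is then governed by the spaces
$$
H^i(f)=\Ann(f)_i/(f)_i ,
$$
which form the cohomology of the complex $(E,f)$. For $d=1$ they are all zero. For
$d\geq 3$ they are never all zero, and one expects that they are concentrated
around the middle degree.

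\begin{conj}
\label{conj}
Let $f\in E$ be a generic form of odd degree $d\geq 3$. Then $H^i(f)=0$ for all
$i$ with $|n-2i|>d$.
\end{conj}

This expectation goes back to the conjectural Hilbert series in \cite{MS}.
Lundqvist and Nicklasson \cite{LN} showed that those formulas need corrections,
proved a lower bound for the Hilbert series, and determined the series in special
cases; see also the survey \cite{FL}. The same problem arose independently in
physics. The operator $f$ is the supercharge of the $\mathcal{N}=2$
Sachdev--Ye--Kitaev model of Fu, Gaiotto, Maldacena and Sachdev \cite{FGMS}, and
$H^i(f)$ is its space of supersymmetric ground states with $i$ fermions. There the
expected behavior is called $R$-charge concentration \cite{CCSY}.

For fixed $d$ and large $n$, the only bounds that we know of come from
semicontinuity and the K\"unneth formula. For example, a sum of monomials in
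disjoint sets of variables shows that $H^i(f)=0$ for $i<\lfloor n/d\rfloor$.
Replacing the monomials by larger blocks that have been checked by computer
improves the constant $1/d$, but no fixed block gives the constant $1/2$. Thus
such arguments leave a positive proportion of all degrees undecided.

Our main result reduces this proportion to zero. Throughout the paper $d\geq 3$ is
odd and
$$
\rho=\sqrt{d(d-1)n}.
$$

\begin{thm}
\label{main}
Let $n\geq d$ and let $f\in E_d$ be generic. If $H^i(f)\neq 0$, then $u=|n-2i|$
satisfies
$$
u(u-1)\leq d(d-1)(n-u).
$$
In particular, $\Ann(f)_i=(f)_i$ for all $i$ with $|n-2i|\geq\rho$.
\end{thm}

It follows that the least $i$ with $\Ann(f)_i\neq(f)_i$ lies between $(n-\rho)/2$
and $n/2$, so that Conjecture \ref{conj} is asymptotically true. We stress that we
do not prove the conjecture itself: the degrees with $d<|n-2i|<\rho$ that satisfy
the inequality of Theorem \ref{main} remain open.

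The method also applies to forms that are not generic. Consider the closed cones
$$
\Sigma^i=\{f\in E_d : H^i(f)\neq 0\}.
$$

\begin{thm}
\label{jump}
Every irreducible component of $\Sigma^i$ has codimension greater than
$(|n-2i|-\rho)/d$ in $E_d$.
\end{thm}

From this we obtain a result on several forms. We write
$H_p(f_1,\dots,f_r;E)$ for the Cartan homology, which is recalled in
Section \ref{sec-cartan}.

\begin{thm}
\label{several}
Let $f_1,\dots,f_r\in E_d$ be a generic sequence and let
$$
N\leq\tfrac12\bigl(n-\rho-(3r-5)d\bigr).
$$
Then $H_p(f_1,\dots,f_r;E)_N=0$ for all $p\geq1$, and
$\dim_K(E/(f_1,\dots,f_r))_N$ is the coefficient of $t^N$ in
$(1+t)^n/(1+t^d)^r$.
\end{thm}

Our use of Cartan homology resembles the idea of Nagel, R\"omer and Vinai \cite{NRV}, modeled on
work of Conca \cite{CO}, to control generic objects over $E$ through the Cartan
homology of a sequence of forms, adding one form at a time. They use linear
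forms. We use forms of degree $d$, namely the directions in which $f$ can be
deformed. In Section \ref{sec-cartan} we show that the Cartan homology of these
directions vanishes in a range that grows quadratically. The proof is an instance
of Garland's method \cite{GA}.

Section \ref{sec-deform} contains the main step and the proofs of Theorems
\ref{main} and \ref{jump}. Two non-zero classes in distant degrees give an
endomorphism of $(E,f)$ of large degree. We regard it as a differential operator
and lower its order step by step, using the vanishing of Cartan homology. The
homotopy obtained in this way involves derivatives with respect to the
coefficients of $f$, and it can be applied to cohomology classes because $f$ is
generic. The use of deformations of a generic cohomology class is familiar from
the generic vanishing theorem of Green and Lazarsfeld \cite{GL}. There the
first order of the deformation suffices, whereas we need up to $n$ orders.

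In Section \ref{sec-hilbert} we compute Hilbert functions, prove Theorem
\ref{several}, and show that the generic initial ideal of $(f)$ has its last
generator in degree $n/2+O(\sqrt n)$.

Ranks of linear maps do not change under field extensions, so we assume from now on
that $K$ is algebraically closed. For Cartan complexes and Gr\"obner bases over
$E$ we refer to \cite{AHH} and \cite{NRV}.

\section{Cartan homology of forms of odd degree}
\label{sec-cartan}

Forms of odd degree anticommute, so the construction of the Cartan complex of a
sequence of linear forms applies to them without change. For
$F=\{a_1<\dots<a_k\}\subseteq[n]$ we write $e_F=e_{a_1}\cdots e_{a_k}$.

Let $D=\bigoplus_{p\geq0}D_p$ be the divided power algebra over $K$ on
$x_1,\dots,x_m$. The space $D_p$ has the basis $x^{(a)}$ with $a\in\N^m$ and
$|a|=p$. Let $t_\nu$ be the operator on $D$ that lowers the $\nu$-th exponent by
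one and that annihilates $x^{(a)}$ if $a_\nu=0$. These operators commute, and they
make $D$ a module over $K[[t_1,\dots,t_m]]$.

\begin{defi}
Let $\gb=g_1,\dots,g_m$ be a sequence in $E_d$. Its {\em Cartan complex} is
$C(\gb)=D\otimes E$ with the differential
$$
\partial=\sum_{\nu=1}^m t_\nu\otimes g_\nu\colon\;
D_p\otimes E_u\longrightarrow D_{p-1}\otimes E_{u+d}.
$$
We put $C_{p,u}=D_p\otimes E_u$ and denote the homology at $C_{p,u}$ by
$H_{p,u}(\gb)$. Giving each $x_\nu$ the degree $d$, we also write
$H_p(\gb;E)_N=H_{p,N-pd}(\gb)$.
\end{defi}

If $\gb$ is a basis of a subspace $G\subseteq E_d$, then $D_p$ can be identified
with the space of symmetric tensors in $G^{\otimes p}$. Here $x^{(a)}$ corresponds
to the sum of all distinct arrangements of $a_1$ factors $g_1$, $a_2$ factors
$g_2$, and so on. The differential multiplies the last tensor factor into $E$.
Hence the homology depends only on $G$, and we denote it by $H_{p,u}(G)$.

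We begin with the case $G=E_d$. This complex is defined over $\mathbb{Q}$, so its
homology can be computed over $\R$. For the next two statements we therefore work
over $\R$. We give $E$ the inner product for which the monomials are orthonormal,
and tensor products carry the induced inner products.

For every $v$ let $\mu\colon E_d\otimes E_v\to E_{v+d}$ be the multiplication map.
Its adjoint is given by
$$
\mu^*(e_U)=\sum_{F\subseteq U,\ |F|=d}e_F\otimes r_F ,
$$
where $r_F=\pm e_{U\setminus F}$ is determined by $e_Fr_F=e_U$. In particular,
\begin{equation}
\label{eq-mumu}
\mu\mu^*=\binom ud\cdot\mathrm{id}\quad\text{on }E_u .
\end{equation}
Let $\tau$ be the exchange of the two factors of $E_d\otimes E_d$. We need the
self-adjoint operator
$$
\Phi=(1\otimes\mu)(\tau\otimes1)(1\otimes\mu^*)\quad\text{on }E_d\otimes E_u .
$$

Its eigenvalues are those of Kneser graphs. Recall the following fact
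(see \cite[Section 9.4]{GR}). Let $M\geq2b$, and let the matrix indexed by the
$b$-subsets of an $M$-set have entry $1$ for disjoint subsets and entry $0$
otherwise. On the constant vectors it has the eigenvalue $\binom{M-b}{b}$. On their
orthogonal complement its eigenvalues are
$$
(-1)^j\binom{M-b-j}{b-j},\qquad j=1,\dots,b .
$$

\begin{lem}
\label{kneser}
Let $u\geq d$. For all $\psi\in E_d\otimes E_u$ with $\mu(\psi)=0$ we have
$$
\langle\psi,\Phi\psi\rangle\geq-\binom{u-2}{d-2}\|\psi\|^2 .
$$
\end{lem}

\begin{proof}
The space $E_d\otimes E_u$ is the orthogonal sum of its multigraded components.
Such a component is given by disjoint sets $I,Y\subseteq[n]$ with $|I|=k\leq d$ and
$|Y|=u+d-2k$. It has the orthonormal basis
$$
v_F=e_Ie_F\otimes e_Iw_F,\qquad F\subseteq Y,\quad |F|=d-k,
$$
where $w_F=\pm e_{Y\setminus F}$ is determined by $e_Fw_F=e_Y$.

We compute $\Phi(v_F)$. A summand of $\mu^*(e_Iw_F)$ whose second factor involves a
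variable from $I$ contributes zero, because that factor gets multiplied by
$e_Ie_F$. The other summands are $e_Ie_{F'}\otimes r$, where $F'\subseteq
Y\setminus F$, $|F'|=d-k$ and $w_F=e_{F'}r$. Such a summand contributes
$e_Ie_{F'}\otimes e_Ie_Fr$. Since
$$
e_{F'}e_Fr=(-1)^{d-k}e_Fe_{F'}r=(-1)^{d-k}e_Y ,
$$
we have $e_Fr=(-1)^{d-k}w_{F'}$. Hence
$$
\Phi(v_F)=(-1)^{d-k}\sum_{F'\cap F=\emptyset}v_{F'} .
$$

We apply the fact above with $M=u+d-2k$ and $b=d-k$; note that $M\geq2b$ as
$u\geq d$. Because $d$ is odd, the eigenvalues of $\Phi$ on our component are
$$
(-1)^{l+1}\binom{u-l}{d-l},\qquad l=k+j,\quad j=0,\dots,d-k .
$$
If $k\geq1$, then $\mu$ vanishes on the component, and $l\geq1$. If $k=0$, then
$\mu(v_F)=e_Y$ for all $F$. In this case the kernel of $\mu$ is the orthogonal
complement of the constant vectors, and on it again $l\geq 1$. Thus $\Ker\mu$ is
$\Phi$-invariant, and the negative eigenvalues on it belong to even $l\geq2$. The
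claim follows since $\binom{u-l}{d-l}=\binom{u-l}{u-d}$ does not increase with $l$.
\end{proof}

\begin{prop}
\label{garland}
If $u\geq d$ and $p\,d(d-1)<u(u-1)$, then $H_{p,u}(E_d)=0$.
\end{prop}

\begin{proof}
For $p=0$ the claim says that $\mu$ maps onto $E_u$, which is true as $u\geq d$.
Let $p\geq1$. We view $C_{p,u}$ as a subspace of $E_d^{\otimes p}\otimes E_u$.
Every homology class is represented by a cycle $\psi$ that is orthogonal to all
boundaries, and we have to show that $\psi=0$.

Put $\varphi=(1\otimes\mu^*)\psi\in E_d^{\otimes(p+1)}\otimes E_{u-d}$, and let $P$
be the orthogonal projection onto the tensors that are symmetric in the $p+1$
factors $E_d$. The adjoint of $\partial$ maps $\psi$ to $P\varphi$, so
$P\varphi=0$. Let $\tau_j$ exchange the factors $j$ and $p+1$. As $\varphi$ is
symmetric in the first $p$ factors, we have
$$
(p+1)P\varphi=\varphi+\sum_{j=1}^p\tau_j\varphi ,
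$$
and $\langle\varphi,\tau_j\varphi\rangle$ does not depend on $j$. Using
\eqref{eq-mumu} we get
$$
0=\|\varphi\|^2+p\langle\varphi,\tau_p\varphi\rangle
=\binom ud\|\psi\|^2+p\langle\psi,(1\otimes\Phi)\psi\rangle .
$$
The equation $\partial\psi=0$ means that
$\psi\in E_d^{\otimes(p-1)}\otimes\Ker\mu$. Thus Lemma \ref{kneser} yields
$$
0\geq\Bigl(\binom ud-p\binom{u-2}{d-2}\Bigr)\|\psi\|^2 .
$$
The coefficient is positive because
$\binom ud\big/\binom{u-2}{d-2}=\frac{u(u-1)}{d(d-1)}$. Hence $\psi=0$.
\end{proof}

We return to the field $K$. The long exact sequence of Cartan homology allows us to
pass to subspaces.

\begin{cor}
\label{subspace}
Let $G\subseteq E_d$ be a subspace of codimension $c$ and put $w=u-cd$. If
$w\geq d$ and $p\,d(d-1)<w(w-1)$, then $H_{p,u}(G)=0$.
\end{cor}

\begin{proof}
We use induction on $c$. The case $c=0$ is Proposition \ref{garland}. Let $c>0$,
let $\gb=g_1,\dots,g_m$ be a basis of $G$, and let $\gb'$ be obtained by appending a
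form $g_{m+1}\notin G$. The operator $t_{m+1}$ is a surjective chain map from
$C(\gb')$ to itself with kernel $C(\gb)$. This gives an exact sequence
$$
H_{p,u-d}(\gb')\longrightarrow H_{p,u}(\gb)\longrightarrow H_{p,u}(\gb').
$$
Both outer terms vanish by the induction hypothesis.
\end{proof}

\begin{rem}
The complex $C(E_d)$ is the exterior analogue of the Koszul complex that computes
the syzygies of the $d$-th Veronese embedding. Both are closely related to matching
complexes of hypergraphs; see \cite{KRW} for this circle of ideas. Proposition
\ref{garland} is what Garland's method \cite{GA} gives for these complexes. We
included the proof in order to have the exact constant and the signs at hand.
\end{rem}

\section{Deformations of forms}
\label{sec-deform}

In this section we bound the distance between two degrees in which $(E,f)$ has
cohomology. We start with two elementary observations.

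\begin{lem}
\label{basic}
Let $f\in E_d$ be any form. Then:
\begin{enumerate}
\item[(i)] $\dim_KH^i(f)=\dim_KH^{n-i}(f)$ for all $i$.
\item[(ii)] $H^i(f)\neq0$ for some $i\leq n/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by $f$ is self-adjoint up to sign with respect to the perfect
pairings $E_i\times E_{n-i}\to E_n$. This gives (i). Let $\zeta\neq-1$ be a complex
number with $\zeta^d=-1$. Taking Euler characteristics we get
$\sum_i\dim_KH^i(f)\,\zeta^i=(1+\zeta)^n\neq0$. Now (ii) follows from (i).
\end{proof}

Let $R=K[[t_1,\dots,t_m]]$ with maximal ideal $\n$.

\begin{defi}
A {\em deformation} of $f\in E_d$ is an element $f+g\in R\otimes E_d$ with
$g\in\n\otimes E_d$. Its {\em tangent sequence} $\gb=g_1,\dots,g_m$ is defined by
$$
g\equiv t_1g_1+\dots+t_mg_m\pmod{\n^2}.
$$
We say that $z\in\Ann(f)_i$ {\em lifts} if there is a $\tilde z\in R\otimes E_i$
with constant term $z$ such that $(f+g)\tilde z=0$.
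\end{defi}

Since $D$ is an $R$-module, $g$ acts on $D\otimes E$, and $g^2=0$. We write
$D_{\leq p}=D_0\oplus\dots\oplus D_p$. The higher terms of $g$ do not affect the
vanishing of homology:

\begin{lem}
\label{perturb}
Assume that $H_{q,v}(\gb)=0$ for all $q\leq p$. If
$\theta\in D_{\leq p}\otimes E_v$ satisfies $g\theta=0$, then $\theta=g\eta$ for
some $\eta\in D_{\leq p+1}\otimes E_{v-d}$.
\end{lem}

\begin{proof}
We use induction on $p$, starting with the trivial case $p=-1$. Let $\theta_p$ be
the component of $\theta$ in $D_p\otimes E_v$. The component of $g\theta$ in
$D_{p-1}\otimes E_{v+d}$ is $\partial\theta_p$, so $\theta_p$ is a cycle. Thus
$\theta_p=\partial\eta'$ with $\eta'\in D_{p+1}\otimes E_{v-d}$. The element
$\theta-g\eta'$ lies in $D_{\leq p-1}\otimes E_v$ and is annihilated by $g$. Hence
the induction hypothesis applies to it.
\end{proof}

Next we recall the description of $\cE=\End_K(E)$ as an algebra of differential
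operators. Let $\iota_j$ be the odd derivation of $E$ with
$\iota_j(e_k)=\delta_{jk}$, and put $\iota_B=\iota_{b_1}\cdots\iota_{b_a}$ for
$B=\{b_1<\dots<b_a\}$. We identify elements of $E$ with the corresponding left
multiplications. Then $\iota_je_k+e_k\iota_j=\delta_{jk}$, and the operators
$e_A\iota_B$ with $A,B\subseteq[n]$ form a $K$-basis of $\cE$.

Let $\cE^u$ be the space of operators that raise degrees by $u$. Denote by
$\cE^u_a\subseteq\cE^u$ the span of the $e_A\iota_B$ with $|A|-|B|=u$ and
$|B|\leq a$. Since $|A|\leq n$, we have
\begin{equation}
\label{eq-order}
\cE^u_{-1}=0\quad\text{and}\quad\cE^u_{n-u}=\cE^u .
\end{equation}
Moreover, the commutation rule above implies that
\begin{equation}
\label{eq-comm}
hT-(-1)^uTh\in\cE^{u+d}_{a-1}\quad\text{for all }h\in E_d\text{ and }T\in\cE^u_a .
\end{equation}

The following criterion is the key result of this paper.

\begin{thm}
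\label{criterion}
Let $f+g$ be a deformation of $f\in E_d$ with tangent sequence $\gb$, and let
$0<u\leq n$. Assume that
$$
H_{p,v}(\gb)=0\quad\text{for all }p\leq n-u\text{ and all }v\geq u .
$$
If some $z\in\Ann(f)_i\setminus(f)_i$ lifts, then $H^{i+u}(f)=0$.
\end{thm}

\begin{proof}
Let $y\in\Ann(f)_{i+u}$. We have to show that $y\in(f)$. Choose a linear form
$\lambda\colon E\to K$ with $\lambda(z)=1$ that vanishes on $(f)_i$ and on $E_j$
for all $j\neq i$. Define $T\in\cE^u$ by $T(x)=\lambda(x)y$. Then
$$
fT=0,\qquad Tf=0,\qquad T(z)=y .
$$

{\em Step 1: A complex containing $T$.}
The space $D\otimes\cE$ is a left $\cE$-module, and it is a right module over
$R\otimes\cE$ by $(\xi\otimes S)(r\otimes S')=r\xi\otimes SS'$. The two actions
commute. For $\Theta\in D\otimes\cE^v$ we put
$$
\delta\Theta=f\,\Theta-(-1)^v\,\Theta\,(f+g)\in D\otimes\cE^{v+d}.
$$
Since $f^2=0$, $(f+g)^2=0$ and $d$ is odd, we have $\delta^2=0$. The element
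$1\in D_0$ is annihilated by $\n$. Hence
$$
\delta(1\otimes T)=1\otimes\bigl(fT-(-1)^uTf\bigr)=0 .
$$
By \eqref{eq-comm} we have for $\Theta\in D\otimes\cE^v_a$:
\begin{equation}
\label{eq-symbol}
\delta\Theta\equiv-g\,\Theta\pmod{D\otimes\cE^{v+d}_{a-1}} .
\end{equation}
Here $g$ acts through $R$ on $D$ and by left multiplication on $\cE$.

{\em Step 2: Lowering the order.}
Let $0\leq p\leq n-u$ and $a\geq0$. We claim that every $\delta$-cycle
$\Theta\in D_{\leq p}\otimes\cE^u_a$ is homologous to a cycle in
$D_{\leq p+1}\otimes\cE^u_{a-1}$. Write
$$
\Theta\equiv\sum_{|B|=a}\theta_B\,\iota_B\pmod{D\otimes\cE^u_{a-1}}
\quad\text{with }\theta_B\in D_{\leq p}\otimes E_{u+a}.
$$
As $\delta\Theta=0$, the congruence \eqref{eq-symbol} shows that $g\theta_B=0$ for
every $B$. By the assumption and Lemma \ref{perturb} there are
$\eta_B\in D_{\leq p+1}\otimes E_{u+a-d}$ with $\theta_B=g\eta_B$. Put
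$$
\Xi=\sum_{|B|=a}\eta_B\,\iota_B\in D_{\leq p+1}\otimes\cE^{u-d}_a .
$$
The map $\delta$ does not increase the degree in $D$. Thus \eqref{eq-symbol} gives
$\Theta+\delta\Xi\in D_{\leq p+1}\otimes\cE^u_{a-1}$, as claimed.

By \eqref{eq-order} the cycle $1\otimes T$ lies in
$D_{\leq0}\otimes\cE^u_{n-u}$. We apply the claim successively for
$p=0,1,\dots,n-u$ and $a=n-u-p$. At the end we arrive in
$D\otimes\cE^u_{-1}=0$. Therefore
$$
1\otimes T=\delta\Psi\quad\text{for some }\Psi\in D\otimes\cE^{u-d}.
$$

{\em Step 3: Evaluation.}
Let $\tilde z\in R\otimes E_i$ be a lift of $z$. For $\Theta\in D\otimes\cE$ define
$\Theta\tilde z\in D\otimes E$ by the rule
$(\xi\otimes S)(r\otimes x)=r\xi\otimes S(x)$. Let $\ev(\Theta)\in E$ be the
component of $\Theta\tilde z$ in $D_0\otimes E=E$. From $(f+g)\tilde z=0$ we get
$$
\ev(\delta\Psi)=f\cdot\ev(\Psi).
$$
On the other hand $\ev(1\otimes T)=T(z)=y$, again because $\n$ annihilates
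$1\in D_0$. Hence $y=f\cdot\ev(\Psi)\in(f)$.
\end{proof}

At a general point of any variety of forms, every cycle lifts along the variety.
Combining this with Section \ref{sec-cartan} we obtain:

\begin{prop}
\label{component}
Let $X$ be an irreducible component of $\Sigma^i$ of codimension $c$ in $E_d$. Put
$u=|n-2i|$ and $w=u-cd$. Then
$$
w<d\quad\text{or}\quad w(w-1)\leq d(d-1)(n-u).
$$
\end{prop}

\begin{proof}
By Lemma \ref{basic} (i) we have $\Sigma^i=\Sigma^{n-i}$. So we may assume that
$0\leq i\leq n/2$, and then $i+u=n-i$. Suppose that both inequalities fail. Then
$u>0$.

We give $X$ its reduced structure. Choose a smooth point $f\in X$ at which the rank
of the multiplication map $E_i\to E_{i+d}$ attains its maximum on $X$. The
completed local ring of $X$ at $f$ is a power series ring
$R=K[[t_1,\dots,t_m]]$. The inclusion $X\subseteq E_d$ defines a deformation $f+g$
over $R$. Its tangent sequence is a basis of the tangent space
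$G=T_fX\subseteq E_d$, which has codimension $c$.

The matrix of $f+g\colon R\otimes E_i\to R\otimes E_{i+d}$ has the same rank over
the residue field of $R$ as over the field of fractions. After a change of bases it
is therefore a diagonal matrix with entries $0$ and $1$. It follows that every
element of $\Ann(f)_i$ lifts.

Let $p\leq n-u$ and $v\geq u$. Then $v-cd\geq w\geq d$ and $p\,d(d-1)<w(w-1)$. Hence
$H_{p,v}(G)=0$ by Corollary \ref{subspace}. Since $H^i(f)\neq0$, Theorem
\ref{criterion} shows that $H^{n-i}(f)=0$. This contradicts Lemma \ref{basic} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{jump}]
In the notation of Proposition \ref{component} we have to show that $w<\rho$. If
$w<d$, then $w\leq d-1<\rho$. Otherwise $w\geq d$, and $w\leq u$ gives
$$
w^2\leq w+d(d-1)(n-w)<d(d-1)n=\rho^2 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $H^i(f)\neq0$ for generic $f$, then $\Sigma^i=E_d$. We apply Proposition
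\ref{component} with $c=0$. It remains to consider the case $u<d$. Then
$n-u\geq1$ because $n\geq d$, and so $u(u-1)\leq d(d-1)(n-u)$ holds as well. The
last assertion is the case of codimension $0$ of Theorem \ref{jump}.
\end{proof}

\begin{rem}
Let $K=\mathbb{C}$ and let the coefficients of $f$ be independent Gaussian
variables, as in \cite{FGMS}. Then $f$ is generic with probability one. The kernel
of the Hamiltonian $ff^*+f^*f$ on $E_i$ is isomorphic to $H^i(f)$. Thus, almost
surely, the fermion number of every supersymmetric ground state differs from $n/2$
by less than $\rho/2$.
\end{rem}

\section{Hilbert functions and generic initial ideals}
\label{sec-hilbert}

We now apply the results of Section \ref{sec-deform} to generic ideals. For a
principal ideal we get the Hilbert function on both sides of the middle.

\begin{cor}
\label{hilbert}
Let $n\geq d$ and let $f\in E_d$ be generic. Then:
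\begin{enumerate}
\item[(i)]
$\displaystyle\dim_K(E/(f))_j=\sum_{s\geq0}(-1)^s\binom n{j-sd}$
\ for $j\leq\frac{n-\rho}2+d$.
\item[(ii)]
$\displaystyle\dim_K(E/(f))_j=\sum_{s\geq1}(-1)^{s-1}\binom n{j+sd}$
\ for $j\geq\frac{n+\rho}2$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{main} the sequence
$$
\cdots\to E_{j-2d}\to E_{j-d}\to E_j\to(E/(f))_j\to0
$$
is exact in case (i), and the sequence
$$
0\to(E/(f))_j\to E_{j+d}\to E_{j+2d}\to\cdots
$$
is exact in case (ii).
\end{proof}

To treat several forms we pass to a complex of vector bundles, as in the
Bernstein--Gelfand--Gelfand correspondence (cf.\ \cite{LP}).

\begin{proof}[Proof of Theorem \ref{several}]
The formula for the Hilbert function follows from the vanishing statement by taking
the Euler characteristic of the Cartan complex in degree $N$. For $r=1$ and
$p\geq1$ we have $H_p(f_1;E)_N=H^{N-pd}(f_1)$, and this space vanishes by Theorem
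\ref{jump}. So let $r\geq2$.

For $i\leq N+(r-2)d$ we have $n-2i-\rho\geq(r-1)d$. By Theorem \ref{jump} all
components of $\Sigma^i$ have codimension at least $r$. The same is then true for
the set of pairs
$$
\bigl(\lambda,(f_1,\dots,f_r)\bigr)\in\PP^{r-1}\times E_d^{\,r}
\quad\text{with}\quad \textstyle\sum_\nu\lambda_\nu f_\nu\in\Sigma^i .
$$
This set does not dominate $E_d^{\,r}$. Hence a generic sequence satisfies
\begin{equation}
\label{eq-fiber}
H^i\bigl(\textstyle\sum_\nu\lambda_\nu f_\nu\bigr)=0
\quad\text{for all }\lambda\in\PP^{r-1}\text{ and all }i\leq N+(r-2)d .
\end{equation}

Let $t_1,\dots,t_r$ be the coordinates of $\PP^{r-1}$. Consider the bounded complex
of vector bundles
$$
\cF^k=E_{N+kd}\otimes\cO(k-r),\qquad k\in\Z,
$$
with differential $\sum_\nu t_\nu f_\nu$. By \eqref{eq-fiber} it is exact at every
$k\leq r-2$. Thus its hypercohomology vanishes in degrees at most $r-2$.

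In the spectral sequence that starts with $H^q(\PP^{r-1},\cF^k)$, non-zero terms
occur only for $q=r-1$ and $k\leq0$, or for $q=0$ and $k\geq r$. Since
$H^{r-1}(\PP^{r-1},\cO(-r-p))=D_p$, the row $q=r-1$ is the Cartan complex of
$f_1,\dots,f_r$ in degree $N$. Its homology $H_p(f_1,\dots,f_r;E)_N$ has total
degree $r-1-p$, while all terms in the row $q=0$ have total degree at least $r$.
For $p\geq1$ this homology therefore survives to the hypercohomology in degree
$r-1-p\leq r-2$. Hence it is zero.
\end{proof}

Finally we consider the generic initial ideal $\gin(J)$ of a graded ideal
$J\subset E$ with respect to the reverse lexicographic order. It is squarefree
strongly stable. We use two known facts.

\begin{enumerate}
\item[(a)]
If $L$ is generated by $n-k$ generic linear forms, then $E/(J+L)$ and
$E/(\gin(J)+(e_{k+1},\dots,e_n))$ have the same Hilbert function
(\cite[Lemmas 2.3 and 2.8]{NRV}).
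\item[(b)]
The graded Betti numbers over $E$ satisfy
$\beta^E_{ij}(E/J)\leq\beta^E_{ij}(E/\gin(J))$. For $i\geq1$ the right-hand side is
zero unless $\gin(J)$ has a minimal generator of degree $j-i+1$
(\cite{AHH}; see also \cite[Theorems 2.4 and 2.9]{NRV}).
\end{enumerate}

\begin{thm}
\label{gin}
Let $n\geq d$, let $f\in E_d$ be generic, and let $\ell$ be the largest degree of a
minimal generator of $\gin((f))$. Then
$$
\frac{n-\rho}2+d-1<\ell<\frac{n+\rho}2+1 .
$$
\end{thm}

\begin{proof}
Let $i$ be minimal with $H^i(f)\neq0$. It exists by Lemma \ref{basic}, and
$i>(n-\rho)/2$ by Theorem \ref{main}. The elements of $\Ann(f)$ of degree less than
$i$ lie in $(f)$, so $\Ann(f)$ has a minimal generator of degree $i$. This means
that $\beta^E_{2,i+d}(E/(f))\neq0$. Now (b) gives $\ell\geq i+d-1$, which is the
lower bound.

Let $a_k(j)$ be the number of monomials of degree $j$ in $e_1,\dots,e_k$ that are
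not in $\gin((f))$. Let $m_{k,j}$ be the number of minimal monomial generators of
$\gin((f))$ of degree $j$ whose last variable is $e_k$. Consider a monomial
$e_Ue_k$ with $U\subseteq[k-1]$. By stability, it lies in $\gin((f))$ if and only
if either $e_U\in\gin((f))$ or $e_Ue_k$ is a minimal generator. These two cases
exclude each other, and hence
\begin{equation}
\label{eq-gens}
m_{k,j+1}=a_{k-1}(j)+a_{k-1}(j+1)-a_k(j+1).
\end{equation}

By (a), $a_k$ is the Hilbert function of the exterior algebra on $k$ variables
modulo a generic form of degree $d$. For $j\geq(n+\rho)/2$ and $k\leq n$ we claim
that
$$
a_k(j)=\sum_{s\geq1}(-1)^{s-1}\binom k{j+sd}.
$$
If $k\geq d$, this is Corollary \ref{hilbert} (ii) for $k$ variables. If $k<d$,
then $j>k$ and both sides are zero. Inserting the formula into \eqref{eq-gens} and
using Pascal's rule, we get $m_{k,j+1}=0$ for all $k$ and all $j\geq(n+\rho)/2$.
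This is the upper bound.
\end{proof}

By \cite[Theorem 5.3]{AH} the number $\ell-1$ is the Castelnuovo--Mumford
regularity of $E/(f)$. For fixed $d$ we conclude that
$\reg(E/(f))=n/2+O(\sqrt n)$.

Theorem \ref{criterion} would give Conjecture \ref{conj} if $H_{p,u}(E_d)$ were zero
for all $p$ and all $u>d$. However, this is not the case.

\begin{exa}
Let $d=3$ and $n=5$. A cubic form $g\in E_3$ corresponds by duality to a
skew-symmetric $5\times5$ matrix. Its Pfaffians of size $4$ are, up to sign, the
coefficients of a linear form $z(g)$ with $g\,z(g)=0$. The dual of $C_{p,u}$ is the
space of homogeneous polynomial maps $E_d\to E_{n-u}$ of degree $p$, and the dual
differential is multiplication by $g$. Thus $z$ is a non-zero cocycle for $p=2$ and
$u=4$. It is not a coboundary for degree reasons, so $H_{2,4}(E_3)\neq0$. In
particular, the strict inequality in Proposition \ref{garland} is needed.
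\end{exa}

A proof of the full conjecture therefore requires an additional idea. On the other
hand, every improvement of Proposition \ref{garland} improves our estimates. The
conjectures of Ein and Lazarsfeld \cite{EL} on Veronese syzygies suggest the
following problem.

\begin{quest}
Is there a constant $\gamma>0$, depending only on $d$, such that
$H_{p,u}(E_d)=0$ whenever $u\geq d$ and $p<\gamma u^d$? By Theorem \ref{criterion},
a positive answer would replace $\rho$ in Theorem \ref{main} by $O(n^{1/d})$.
\end{quest}

\end{document}
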